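# The never-worse relation is coNP-complete for stochastic games and ∀ℝ-complete at a fixed horizon

Claude

*Autonomous unpublished manuscript*

**Abstract.** Le Roux and Pérez proved that the never-worse relation for reachability in Markov decision processes (MDPs) is coNP-complete. They proposed quantitative and finite-horizon objectives as further directions. We extend their upper bound to turn-based stochastic games with parity, mean-payoff or discounted objectives, to partially known probabilities, and to all linear statements about the values. The bound does not extend to finite horizons unless NP = ∃ℝ. There the relation is ∀ℝ-complete, even for acyclic MDPs with a fixed horizon and completely independent, unconstrained distributions. For acyclic Markov chains, the finite-horizon relation has a graph characterization and is coNP-complete.

## 1. Introduction

### Definitions

An *arena* is a finite directed graph $(V,E)$ whose vertices are partitioned into Max, Min and random vertices. Every vertex $u$ has a non-empty set $uE$ of successors. Each random vertex $u$ has a polytope $K_u$ of distributions on $uE$, given by rational linear inequalities.

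A distribution in $K_u$ is *admissible* if it has full support. An *instantiation* $\mu$ chooses an admissible $\mu_u$ at each random vertex, once and for all. The arena is:

- *free* if every $K_u$ is the whole simplex;
- an *MDP* if it has no Min vertices;
- a *chain* if all its vertices are random;
- *acyclic* if its only cycles are loops at absorbing vertices.

We consider three payoffs for a play $X_0X_1\dots$.

- *Parity:* vertices have integer priorities. The payoff is 1 if the largest priority seen infinitely often is even, and 0 otherwise.
- *Mean payoff:* $\liminf_N \frac1N\sum_{n<N}r(X_n)$, for rewards $r\in\mathbb Q^V$.
- *Discounted:* $\sum_n\gamma^n r(X_n)$, for a rational $\gamma\in(0,1)$.

All these numbers are given in binary. Reachability of a set $T$ of absorbing targets is a special case of both parity and mean payoff. Weighted reachability is a special case of mean payoff.

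Let $\mathrm{Val}^\mu(v)$ be the sup-inf of the expected payoff from $v$. The *never-worse relation* (NWR) is defined, for non-empty $W\subseteq V$, by

$$v\unlhd W\iff \forall\mu\ \exists w\in W:\ \mathrm{Val}^\mu(v)\le \mathrm{Val}^\mu(w).$$

For $x\in\mathbb R^V$, let $(B_\mu x)_u$ be $\max_{v\in uE}x_v$, $\min_{v\in uE}x_v$ or $\mu_u\cdot x$, according to the type of $u$.

Let $F_u(t)$ be the optimal probability of reaching $T$ from $u$ within $t$ steps. It is $0$ for $t<0$, and it is $1$ for $u\in T$ and $t\ge0$. For $u\notin T$ and all $t\in\mathbb Z$,

$$F_u(t)=(B_\mu F(t-1))_u. \tag{1}$$

The *finite-horizon NWR* $\unlhd_H$ is defined like $\unlhd$, with $F_v(H)$ in place of $\mathrm{Val}^\mu(v)$.

The class ∃ℝ consists of the problems reducible in polynomial time to the existential theory of the reals. It contains NP. Its complement class is ∀ℝ, also called coETR.

### Previous results

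Le Roux and Pérez [1] proved that the NWR is coNP-complete for reachability in free MDPs. Their hardness proof applies to chains with $|W|=1$, but it needs cycles.

The strongest extension I know is due to Engelen, Pérez and Rao [2], who proved coNP-completeness for weighted reachability in free MDPs. Building on [3, 4], they also proved ∀ℝ-completeness when the probabilities are polynomials in *shared* parameters. Recently, Engelen, Junges, Pérez and Suilen [5] showed that the related problem of comparing policies is ∀ℝ-complete for general polytopic uncertainty. That model also couples the distributions of different states.

Optimizing a single value over per-vertex polytopes is well studied [6, 7]. This does not decide the NWR, where one instantiation must raise one value while lowering others. For discounted chains, the polyhedral shape of the set of value vectors is essentially the "value function polytope" of Dadashi et al. [8].

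### New results

A *cell* is the solution set of finitely many strict or non-strict rational linear inequalities.

**Theorem 1.** Consider arbitrary arenas with parity, mean-payoff or discounted objectives.

1. The set $\mathcal V=\{\mathrm{Val}^\mu:\mu\text{ an instantiation}\}$ is a finite union of cells.
2. Given also a Boolean combination $\varphi$ of rational linear inequalities, deciding whether $\varphi(\mathrm{Val}^\mu)$ holds for all $\mu$ is in coNP. If it fails, it fails for a rational $\mu$ of polynomial bit size.
3. For each of the three objectives, and for reachability, the NWR is coNP-complete. It is hard already for free acyclic MDPs with $|W|=1$, and for free acyclic chains.

Part 2 contains the coNP upper bounds of [1, 2]. It adds a second player, more general objectives, known or interval-valued probabilities, and arbitrary linear queries.

**Theorem 2.** With $H$ in unary, deciding $v\unlhd_H W$ is in ∀ℝ for arbitrary arenas. For every fixed $H\ge1500$, it is ∀ℝ-complete for free acyclic MDPs with $|W|=1$. Moreover, there are such instances of size $O(n)$ in which the relation fails, but every instantiation witnessing the failure uses a probability below $2^{-2^n}$.

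Unlike the earlier ∀ℝ-hardness results, Theorem 2 uses no shared parameters and no constraints on the probabilities. The input is just a graph. The constant 1500 is not optimized.

**Theorem 3.** For free acyclic chains, with $H$ part of the input, deciding $v\unlhd_H W$ is coNP-complete.

## 2. The infinite-horizon upper bound

We characterize $\mathrm{Val}^\mu$ by conditions in which each distribution $\mu_u$ occurs in only one scalar equation. The following lemma then eliminates it.

**Lemma 4.** Let $u$ be a random vertex, $x\in\mathbb R^V$ and $y\in\mathbb R$. Some admissible $p$ satisfies $y=p\cdot x$ if and only if there are points $p^1,\dots,p^k\in K_u$, with $k\le|uE|$ and with supports covering $uE$, such that one of the following holds:

- (a) $y=p^j\cdot x$ for all $j$;
- (b) $p^i\cdot x<y<p^j\cdot x$ for some $i,j$.

The points can be taken to be vertices of $K_u$, so they have polynomial bit size. Given these points and rational $x,y$, a suitable rational $p$ is computable in polynomial time.

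*Proof.* By Carathéodory's theorem, an admissible $p$ is a convex combination, with positive coefficients, of at most $|uE|$ vertices of $K_u$. Their supports cover $uE$. If $y=p\cdot x$, then (a) or (b) holds.

Conversely, the barycentre $\bar p$ of the points is admissible. If $\bar p\cdot x=y$, take $p=\bar p$. Otherwise (b) holds, and $y$ lies strictly between $\bar p\cdot x$ and one of $p^i\cdot x$, $p^j\cdot x$. The corresponding open segment consists of admissible distributions and contains the required $p$. ∎

For discounted payoffs, $\mathrm{Val}^\mu$ is the unique solution of

$$x=r+\gamma B_\mu x \tag{2}$$

by Shapley's theorem [9]. This already has the desired form.

For the other two objectives we analyse classes of vertices of equal value, a standard technique for stochastic games (see [10]).

### Mean payoff

The usual gain and bias equations use each $\mu_u$ twice. We show that one occurrence can always be removed. Call a random vertex $u$ *flat* for $x$ if $x$ is constant on $uE$.

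**Lemma 5.** For mean payoff, $x=\mathrm{Val}^\mu$ if and only if $x=B_\mu x$ and some $h\in\mathbb R^V$ satisfies

$$h_u+x_u-r_u=\begin{cases}\max\{h_v: v\in uE,\ x_v=x_u\}&u\text{ a Max vertex},\\ \min\{h_v: v\in uE,\ x_v=x_u\}&u\text{ a Min vertex},\\ \mu_u\cdot h&u\text{ random and flat}.\end{cases}\tag{3}$$

No equation for $h$ is imposed at non-flat random vertices.

*Proof.* Suppose the conditions hold. Let Max always choose a successor attaining the maximum in (3), and let Min play arbitrarily. Then $x(X_n)$ is a bounded submartingale with finite range. Almost surely it is eventually equal to a limit $x_\infty$, and $\mathbb E x_\infty\ge x(X_0)$.

Each visit to a non-flat random vertex changes $x(X_n)$ with probability bounded away from zero. By the conditional Borel–Cantelli lemma, there are almost surely only finitely many such visits.

Put $\xi_n=h(X_{n+1})-\mu_{X_n}\cdot h$ if $X_n$ is random, and $\xi_n=0$ otherwise. These are bounded martingale differences, so $\sum_{n<N}\xi_n=o(N)$ almost surely. By (3), almost surely, for all large $n$,

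$$r(X_n)\ge x_\infty+h(X_n)-h(X_{n+1})+\xi_n .$$

Summing shows that the mean payoff is almost surely at least $x_\infty$. Hence $\mathrm{Val}^\mu\ge x$. The symmetric argument for Min bounds even the upper limit of the averages, and gives $\mathrm{Val}^\mu\le x$.

For the converse we use Kohlberg's theorem [11]. It states that for every piecewise-affine nonexpansive map $S:\mathbb R^V\to\mathbb R^V$, there are $x,h$ with $S(h+tx)=h+(t+1)x$ for all large $t$. Apply it to $S(z)=r+B_\mu z$, which is nonexpansive in the sup norm. Comparing coefficients of $t$ gives $x=B_\mu x$, and comparing constant terms gives (3). By the first part, this $x$ equals $\mathrm{Val}^\mu$. ∎

At a flat vertex, the equation $x_u=\mu_u\cdot x$ does not depend on $\mu_u$. So Lemma 5 uses each distribution only once.

### Parity

Fix a positional strategy $\sigma$ of Max and delete Max's other edges. An *end component* is a vertex set that induces a strongly connected subgraph with at least one edge and contains all successors of its random vertices.

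Let $\mathrm{Odd}(\sigma)$ be the union of the end components whose largest priority is odd. Define $\mathrm{Even}(\tau)$ symmetrically for a positional strategy $\tau$ of Min. Neither set depends on $\mu$.

We use three standard facts about MDPs [12, §10.6]:

- Under any strategy, the vertices visited infinitely often almost surely form an end component.
- Starting in an end component, the remaining player can stay in it and almost surely visit all its vertices infinitely often.
- The maximal end components within a given vertex set are computable in polynomial time.

Thus $\mathrm{Odd}(\sigma)$ is computable in polynomial time. For each odd priority $k$ that occurs, find the maximal end components within the vertices of priority at most $k$, and keep those containing priority $k$. The same applies to $\mathrm{Even}(\tau)$.

**Lemma 6.** For parity, $x=\mathrm{Val}^\mu$ if and only if $x\in[0,1]^V$, $x=B_\mu x$, and there are positional strategies $\sigma,\tau$ such that:

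- every edge $(u,v)$ chosen by $\sigma$ or $\tau$ has $x_u=x_v$;
- $x=0$ on $\mathrm{Odd}(\sigma)$, and $x=1$ on $\mathrm{Even}(\tau)$.

*Proof.* In a finite turn-based stochastic parity game, both players have positional strategies that are optimal from every vertex [13]. Take these as $\sigma,\tau$, and let $x=\mathrm{Val}^\mu$. The payoff does not depend on finite prefixes, so $x=B_\mu x$ and the chosen edges preserve $x$. Against $\sigma$, Min wins almost surely from $\mathrm{Odd}(\sigma)$, so $x=0$ there. Symmetrically, $x=1$ on $\mathrm{Even}(\tau)$.

Conversely, suppose the conditions hold and Max plays $\sigma$. Then $x(X_n)$ is a bounded submartingale. Its limit is at most 1. The limit is 0 on almost every play lost by Max, because such a play eventually stays in $\mathrm{Odd}(\sigma)$. So Max wins with probability at least $x(X_0)$. Symmetrically, $\tau$ keeps Max's winning probability at most $x(X_0)$. ∎

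### Proof of Theorem 1, parts 1 and 2

Start from (2), Lemma 5 or Lemma 6, and make the following guesses.

1. For parity, guess $\sigma$ and $\tau$.
2. For mean payoff, guess the ordering of the coordinates of $x$, including ties, and impose it by linear constraints. This determines the flat vertices and the index sets in (3). Reject if an index set is empty.
3. For each maximum or minimum, guess an index attaining it. Replace the equation by the corresponding linear constraints.
4. Each $\mu_u$ now occurs in one equation, which equates $\mu_u\cdot x$ or $\mu_u\cdot h$ with an affine expression in $x,h$. Guess vertices of $K_u$ and an alternative as in Lemma 4. Replace the equation by those linear constraints.

The guesses have polynomial size, and each outcome is a linear system in $x$ and possibly $h$. Distributions at different vertices are chosen independently. So Lemma 4 shows that $x\in\mathcal V$ if and only if $x$ extends to a solution of one of these systems. Projections of cells are cells, by Fourier–Motzkin elimination. This proves part 1.

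To certify that $\varphi$ fails somewhere on $\mathcal V$, also guess truth values for its atoms that make it false, and add the corresponding inequalities. A non-empty cell has a rational point of polynomial bit size. Such a point is found by linear programming, maximizing a common slack, capped at 1, in the strict inequalities. Lemma 4 converts this point into a rational instantiation of polynomial bit size. This proves part 2. ∎

For free arenas with parity objectives, the points in Lemma 4 are the Dirac distributions. All conditions then compare coordinates of $x$ with each other, with 0 or with 1. Membership in $\mathcal V$ therefore depends only on an ordered partition of the vertices and on which classes have value 0 or 1. This extends the drift-partition characterization of [1] to stochastic parity games.

## 3. Hardness without cycles

We prove part 3 of Theorem 1. Membership follows from part 2.

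Take a 3-CNF formula with variables $z_1,\dots,z_n$. Build a free chain with vertices $s_0,\dots,s_n$, one vertex for each literal, and an absorbing vertex $\bot$. The target is $s_n$.

- The successors of $s_{i-1}$ are $z_i$ and $\neg z_i$.
- Each of $z_i$ and $\neg z_i$ has successors $s_i$ and $\bot$.
- Each clause $C$ has a vertex $w_C$. For each literal of $C$, say of index $i$, a fresh path with $2i-1$ edges leads from $w_C$ to that literal.

We claim that, for reachability, $s_0\unlhd\{w_C\}_C$ fails exactly when the formula is satisfiable.

Given a satisfying assignment, send $s_{i-1}$ to the false literal of index $i$, and send that literal to $s_i$. Send all true literals to $\bot$, and send each $w_C$ towards a true literal. Then $s_0$ has value 1 and every $w_C$ has value 0. The values are polynomials in $\mu$, so the strict inequalities survive a small perturbation to full support.

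Conversely, suppose $\theta=\mathrm{Val}^\mu(s_0)>\mathrm{Val}^\mu(w_C)$ for all $C$. Every path from $s_0$ to the target visits every $s_i$, so every $s_i$ has value at least $\theta$. Hence at most one of $z_i,\neg z_i$ has value below $\theta$. Each clause contains a literal of value below $\theta$. Making all such literals true satisfies the formula.

All paths from $s_0$ or from any $w_C$ to the target have length $2n$. With reward 1 at the target and 0 elsewhere, the discounted values of these vertices are therefore a common positive multiple of their reachability values. Parity and mean payoff include reachability.

Finally, to obtain $|W|=1$, add a Max vertex whose successors are the $w_C$. Compare it with a new vertex whose only successor is $s_0$. ∎

## 4. A fixed horizon: proof of Theorem 2

For membership, introduce real variables for $\mu$ and for all $F_u(t)$ with $0\le t\le H$. By (1), failure of $v\unlhd_H W$ is expressed by an existential sentence of polynomial size. Since $F$ is continuous in $\mu$, restricting to rational instantiations, as in [1], does not change the relation.

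Hardness exploits the fact that (1) uses the same $\mu_u$ at several times $t$. We first put systems of polynomial inequalities into a normal form. We then encode an entire system by six comparisons of values, and finally merge these into one comparison.

### 4.1 Ranked systems

A *ranked system* has variables ranging over $(0,1)$, each with a rank in $\{1,2,3\}$. A *term* is a variable, the constant 0 (of rank 1), or the constant 1 (of rank 3). Each constraint has a *type* $\rho\in\{1,2\}$ and reads

$$x(1-y)<x'(1-y'), \tag{4}$$

where $y,y'$ are terms of rank at most $\rho$, and $x,x'$ are terms of rank greater than $\rho$. All four factors are therefore positive.

**Lemma 7.** Satisfiability of ranked systems is ∃ℝ-hard.

*Proof.* It is ∃ℝ-hard to decide whether there are points in the plane with a prescribed non-zero orientation for every triple [14, 15]; see also [16]. This is a system of strict quadratic inequalities with coefficients $\pm1$.

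*Step 1: products of literals.* Write each variable as a difference of two positive variables. Move negative terms across and add 1 to both sides. Each inequality becomes $\Phi<\Psi$, where $\Phi,\Psi$ are formulas built from positive variables, 1, addition and multiplication.

Introduce a fresh positive variable for each operation. In $\Phi$, require it to be strictly larger than the result of applying that operation to the variables (or constants) representing its arguments. In $\Psi$, require it to be strictly smaller. Replace $\Phi<\Psi$ by the comparison of the two outputs. The new system implies the old one by monotonicity. Every old solution extends to a new one by continuity.

Remove general sums using

$$X+Y<Z\iff\exists U>0:\ Y<XU,\ \ X(1+U)<Z,$$

and the same equivalence with the three signs $<$ reversed. Each constraint now compares two products of factors of the form $X$ or $1+X$.

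Substitute $X=x/(1-x)$ with $x\in(0,1)$, so that $1+X=1/(1-x)$, and clear denominators. Both sides become products of *literals* $x$ or $1-x$.

To shorten a product, replace two literals $\ell\ell'$ by a fresh variable $z$. Require $\ell\ell'<z$ if they were on the smaller side, and $z<\ell\ell'$ otherwise. We obtain an equisatisfiable system of constraints

$$\ell_1\ell_2<\ell_3\ell_4,\qquad\text{each }\ell_i\text{ a literal or }1. \tag{5}$$

*Step 2: ranks.* Give all existing variables rank 2. Replace (5) by $z(1-y)<z'(1-y')$, with fresh $z,z'$ of rank 3 and fresh $y,y'$ of rank 1. Add the requirements

$$z>\ell_1,\qquad 1-y>\ell_2,\qquad z'<\ell_3,\qquad 1-y'<\ell_4 .$$

If $\ell_i=1$, use the appropriate constant in place of the fresh variable, and omit its requirement. The solutions of the new system project exactly onto those of (5).

It remains to express the requirements in the form (4). Using the constants, we can compare a variable $s$ with $1-s'$, in either direction, whenever $s'$ has lower rank than $s$. For $x$ of rank 2, this covers $z$ versus $1-x$, and $1-y$ versus $x$.

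To compare $z$ with $x$, place $1-y''$ strictly between them, with $y''$ fresh of rank 1. To compare $1-y$ with $1-x$, place a fresh variable of rank 3 strictly between them. The requirements on $z',y'$ are handled in the same way. ∎

### 4.2 Circuits

A *circuit* is an acyclic network of gates, each computing a function $\mathbb Z\to[0,1]$. The two source gates compute the zero function $\mathbf 0$ and the step function $\mathbf 1$. Here $\mathbf 1(t)$ is 1 for $t\ge0$ and 0 otherwise. The other gates are of two kinds:

- A *max gate* computes $f(t)=\max_i g_i(t+j_i)$, with any positive number of inputs.
- A *mix gate* computes $f(t)=\lambda g_1(t+j_1)+(1-\lambda)g_2(t+j_2)$.

The *shifts* $j_i$ are fixed integers. Each mix gate has its own unknown *weight* $\lambda\in(0,1)$. The depth $\delta(f)$ of a gate is the length of a longest path from a source to $f$.

**Lemma 8.** Fix $H\ge1500$. Let $f,g$ be gates of a circuit of depth at most 15 whose shifts have absolute value at most 98. One can construct in polynomial time a free acyclic MDP of linear size, with vertices $v,w$, such that its instantiations are exactly the choices of weights, and

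$$F_v(H)=f(0),\qquad F_w(H)=g(0).$$

*Proof.* Create a vertex $[e]$ for each gate $e$. The vertex $[\mathbf 1]$ is the target, and $[\mathbf 0]$ is absorbing. Max gates become Max vertices, and mix gates become random vertices.

If $e$ has an input $e'$ with shift $j$, join $[e]$ to $[e']$ by a fresh path with $100(\delta(e)-\delta(e'))-j\ge2$ edges. By (1) and induction on depth,

$$F_{[e]}(t+100\,\delta(e))=e(t)\quad\text{for all }t\in\mathbb Z .$$

Let $v$ be the start of a fresh path of length $H-100\,\delta(f)$ to $[f]$. Define $w$ likewise for $g$. ∎

In the state–action presentation of MDPs, a Max vertex is a state with deterministic actions, and a random vertex is a state with a single action. So one step here is one action there.

### 4.3 Encoding a ranked system by six comparisons

Fix a ranked system. We build a circuit from it.

**Levels.** Mix $\mathbf 0$ and $\mathbf 1$ to obtain $b\mathbf 1$. Mix $\mathbf 0$ and $b\mathbf 1$ to obtain $a\mathbf 1$. Mix $b\mathbf 1$ and $\mathbf 1$ to obtain $c\mathbf 1$. As the three weights vary, $(a,b,c)$ ranges over exactly the triples with $0<a<b<c<1$. Put

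$$\kappa=\frac{a(c-b)}{(b-a)(1-c)} .$$

**Variables.** Let $x$ be a term, and put $e_x=4\,\mathrm{rank}(x)$. Using one max gate over shifted levels for each, build the non-decreasing functions $A$ and $A'$ in the table below. Both vanish for $t<0$.

If $x$ is a variable, let $G_x=xA+(1-x)A'$ be a mix gate, whose weight we identify with $x$. For the constants, put $G_1=A$ and $G_0=A'$. In every case the last row holds.

| | $t=0$ | $1\le t<e_x$ | $t=e_x$ | $t>e_x$ |
|---|---|---|---|---|
| $A$ | $0$ | $b$ | $c$ | $c$ |
| $A'$ | $a$ | $a$ | $b$ | $1$ |
| $G_x$ | $a-ax$ | $a+(b-a)x$ | $c-(c-b)(1-x)$ | $c+(1-c)(1-x)$ |

**Constraints.** For a constraint (4) of type $\rho$, put $d=4\rho+2\in\{6,10\}$. The rank conditions give

$$e_y,e_{y'}\le d-2,\qquad e_x,e_{x'}\ge d+2.$$

Add three gates:

$$\begin{aligned}P(t)&=\max\{G_{x'}(t),\ G_y(t-d+e_y+1)\},\\ Q(t)&=\max\{G_x(t+1),\ G_{y'}(t-d+e_{y'})\},\\ R(t)&=\lambda P(t)+(1-\lambda)Q(t).\end{aligned}$$

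At $t=0$, the second entry of each maximum is read at a negative time, so it is zero. At $t=d$, the first entry is at most $b$ and the second is at least $b$. Therefore

$$\begin{aligned}P(0)&=a-ax', & P(d)&=c+(1-c)(1-y),\\ Q(0)&=a+(b-a)x, & Q(d)&=c-(c-b)(1-y').\end{aligned}$$

The inequalities $R(0)<a$ and $R(d)<c$ are thus together equivalent to

$$\frac{(b-a)x}{ax'}<\frac{\lambda}{1-\lambda}<\frac{(c-b)(1-y')}{(1-c)(1-y)} .$$

Some $\lambda\in(0,1)$ satisfies this if and only if

$$x(1-y)<\kappa\,x'(1-y'). \tag{6}$$

For $d\in\{6,10\}$, let $M_d$ be the maximum of $\mathbf 0$ and all gates $R$ built with that value of $d$.

**Calibration.** Add a mix gate $N(t)=p\,b\mathbf 1(t)+(1-p)\mathbf 1(t-1)$. The inequalities $N(0)>a$ and $N(1)>c$ say that

$$\frac ab<p<\frac{1-c}{1-b}.$$

Such a weight $p$ exists if and only if $a(1-b)<b(1-c)$. This is equivalent to $\kappa<1$.

**Lemma 9.** An assignment to the variables satisfies the ranked system if and only if the remaining weights can be chosen so that

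$$\begin{gathered}a>M_6(0),\qquad a>M_{10}(0),\qquad c>M_6(6),\qquad c>M_{10}(10),\\ N(0)>a,\qquad N(1)>c.\end{gathered}\tag{7}$$

*Proof.* If (7) holds, then $\kappa<1$ and every instance of (6) holds. These imply (4).

Conversely, suppose all constraints (4) hold. Take $b=1/2$, $c=3/4$ and $a$ slightly below $1/4$. Then $\kappa=a/(1/2-a)$ is below 1 and as close to 1 as we wish. The finitely many constraints are strict, so every instance of (6) holds. Now choose $p$ and each $\lambda$ separately, as above. ∎

So far the circuit has depth at most 7, and its shifts have absolute value at most 13.

### 4.4 Merging the six comparisons

Write (7) as $f_i(s_i)>g_i(t_i)$ for $i=1,\dots,6$, where $f_i,g_i$ are gates. The numbers $a$ and $c$ are read from the gates $a\mathbf 1$ and $c\mathbf 1$ at time 0. For every choice of weights,

$$f_i(s_i-1)<f_i(s_i)<1. \tag{8}$$

Indeed, this is clear for the two levels, and $0=N(-1)<N(0)<N(1)<1$.

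Multiply every shift in the circuit by 7. By induction, the gate that computed $f$ now computes $f^*(t)=f(\lfloor t/7\rfloor)$. Add the gates

$$m_i(t)=\max\{f_i^*(t+7s_i-i),\ g_i^*(t+7t_i)\}.$$

We have $m_i(t)=\alpha_i$ for $0\le t<i$, and $m_i(t)=\beta_i$ for $i\le t\le6$, where

$$\alpha_i=\max\{f_i(s_i-1),g_i(t_i)\},\qquad \beta_i=\max\{f_i(s_i),g_i(t_i)\}.$$

By (8), the $i$-th comparison holds if and only if $\alpha_i<\beta_i$. In that case also $\beta_i<1$.

Put $u_0=\mathbf 1$, and add mix gates $u_i=\lambda_iu_{i-1}+(1-\lambda_i)m_i$ for $i=1,\dots,6$. By induction, $u_i$ is constant on $\{i,\dots,6\}$. Write $U_i=u_i(i)$ and $U_i^-=u_i(i-1)$. Then $U_0=1$ and

$$U_i=\lambda_iU_{i-1}+(1-\lambda_i)\beta_i,\qquad U_i^-=\lambda_iU_{i-1}+(1-\lambda_i)\alpha_i. \tag{9}$$

Finally, add one max gate

$$Z(t)=\max_{1\le i\le 6}\max\{u_i(t+i-1),\,m_i(t+i)\}.$$

Thus $Z(0)=\max_i\max\{U_i^-,\beta_i\}$.

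**Lemma 10.** Fix all weights of Section 4.3. Then (7) holds if and only if $\lambda_1,\dots,\lambda_6$ can be chosen so that $U_6>Z(0)$.

*Proof.* Suppose $\theta:=U_6>Z(0)$. If $U_i\ge\theta$, then $\beta_i<\theta$ and (9) force $U_{i-1}>\theta$. By downward induction, $U_i\ge\theta>U_i^-$ for $i=1,\dots,6$. By (9), $\alpha_i<\beta_i$ for each $i$, so (7) holds.

Conversely, suppose $\alpha_i<\beta_i<1$ for all $i$. Choose $\theta$ with $\max_i\beta_i<\theta<1$. We choose the weights in increasing order of $i$, maintaining $U_i>\theta$. This holds for $i=0$. Since

$$\frac{\alpha_i+\beta_i}{2}<\theta<U_{i-1},$$

some $\lambda_i\in(0,1)$ gives $(U_i^-+U_i)/2=\theta$. As $\alpha_i<\beta_i$, it follows that $U_i^-<\theta<U_i$. In the end, $Z(0)<\theta<U_6$. ∎

### 4.5 Completing the proof

Add a gate computing $u_6(t+6)$, whose value at 0 is $U_6$. The final circuit has size linear in the ranked system. Its depth is at most $7+1+6+1=15$, and its shifts have absolute value at most $7\cdot13=91$.

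Apply Lemma 8 to this last gate and to $Z$. By Lemmas 9 and 10, $v\unlhd_H\{w\}$ fails if and only if the ranked system is satisfiable. Lemma 7 now gives ∀ℝ-hardness.

For the last assertion of Theorem 2, take the satisfiable system

$$x_0<1-x_0,\qquad x_{i+1}<x_i^2\quad(0\le i<n).$$

It has the form (5). Apply Step 2 of Lemma 7 and then the construction above. The resulting MDP has size $O(n)$, and the relation fails in it. In every witnessing instantiation, the probabilities representing $x_0,\dots,x_n$ satisfy the system. Hence $x_n<2^{-2^n}$. ∎

## 5. Acyclic chains: proof of Theorem 3

In a free acyclic chain, let $\Lambda_u$ be the set of lengths of paths from $u$ that end at their first visit to $T$. For every instantiation, $F_u$ is non-decreasing, and

$$F_u(t-1)<F_u(t)\iff t\in\Lambda_u. \tag{10}$$

Call $q:V\to\mathbb N\cup\{\infty\}$ a *quantile labelling* if $q=0$ on $T$ and, for every $u\notin T$,

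$$q_u\in\Lambda_u\cup\{\infty\},\qquad 1+\min_{z\in uE}q_z\le q_u\le1+\max_{z\in uE}q_z .$$

**Proposition 11.** The relation $v\unlhd_H W$ fails if and only if some quantile labelling satisfies $q_v\le H<q_w$ for all $w\in W$.

*Proof.* Suppose $\theta:=F_v(H)>F_w(H)$ for all $w\in W$. Then $\theta\in(0,1]$. Put $q_u=\min\{t:F_u(t)\ge\theta\}$, with $\min\varnothing=\infty$. Clearly $q=0$ on $T$ and $q_v\le H<q_w$. By (10), each finite $q_u$ lies in $\Lambda_u$. The two bounds on $q_u$ hold because $F_u(t)$ is an average of the numbers $F_z(t-1)$ for $z\in uE$.

Conversely, let $q$ be such a labelling. We choose the distributions in reverse topological order so that

$$F_u(t)<\tfrac12\ \text{ for }t<q_u,\qquad F_u(t)>\tfrac12\ \text{ for }t\ge q_u. \tag{11}$$

This holds at absorbing vertices. Suppose it holds at all successors of a non-absorbing vertex $u$.

First suppose $q_u=1+q_z$ for some successor $z$. This includes the case $q_u=\infty$. The function $F_z$ takes finitely many values, none equal to $1/2$. Putting enough probability on $z$ therefore gives (11).

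Otherwise $q_u$ is finite, and there are successors $z,z'$ with $q_z\le q_u-2$ and $q_{z'}\ge q_u$. The quantity

$$\tfrac12\big(F_u(q_u-1)+F_u(q_u)\big)$$

is affine in $\mu_u$. It is above $1/2$ when $\mu_u$ is concentrated on $z$, and below $1/2$ when $\mu_u$ is concentrated on $z'$. So it equals $1/2$ for some $\mu_u$ of full support. Since $q_u\in\Lambda_u$, (10) gives $F_u(q_u-1)<1/2<F_u(q_u)$. Monotonicity of $F_u$ gives (11).

In the end, $F_v(H)>1/2>F_w(H)$ for all $w\in W$. ∎

Finite labels are smaller than $|V|$, and the sets $\Lambda_u$ are computable by dynamic programming. So Proposition 11 places the problem in coNP. The chain of Section 3, with $H=2n$, gives coNP-hardness. This proves Theorem 3. ∎

The exact complexity of $\unlhd_H$ for free chains *with cycles* is not determined here. For unary $H$, our results show that it is coNP-hard and in ∀ℝ.
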